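\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Deck}{\mathcal{D}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\hF}{\widehat{F}}

\begin{document}

\title[Presenting the Novikov fundamental group]{Presenting the Novikov fundamental group without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R70; Secondary 57R19}

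\begin{abstract}
Barraud, Gadbled, Golovko and L\^e attached a fundamental group to every nonzero degree one class on a closed manifold. They showed that its generators and relations bound from below the numbers of zeros of index $1$ and $2$ of Morse forms in that class.

We give a short proof of their theorem, for all classes and all integration covers, from the Morse lemma and elementary homotopy theory. It needs no Morse--Smale condition and no description of the unstable manifolds.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed connected smooth manifold and let $u\in H^1(M,\R)$ be a nonzero class. A closed $1$-form $\alpha$ representing $u$ is Morse when its local primitives are Morse functions. Every class contains such forms. We write $c_k(\alpha)$ for the number of zeros of $\alpha$ of index $k$.

The critical points of a Morse function are constrained both by the homology of $M$ and by its fundamental group. For non exact forms, the first constraint was extended by Novikov \cite{Nov}, and the second by Barraud, Gadbled, Golovko and L\^e \cite{BGGL}. Fix an \emph{integration cover} $\tM\to M$, that is, a connected regular cover on which $u$ vanishes, and call $\Deck$ its deck group. From the sublevels of a primitive $f:\tM\to\R$ of $\alpha$, these authors build a group $\pi_1(f)$ with an action of $\Deck$. They count its generators and relations ``up to deck transformations and completion'' (up to DTC; see Section~\ref{sec:group}). Our purpose is to give a simpler proof of their main result \cite[Theorems 1.1 and 2.10]{BGGL}.

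\begin{theorem}\label{thm:main}
Let $M$, $u$ and $\tM$ be as above.
\begin{enumerate}
\item The groups $\pi_1(f)$, for all closed forms in the class $u$ and all their primitives, are canonically and equivariantly isomorphic. They define a single group $\pi_1(\tM,u)$.
\item This group is finitely presented up to DTC.
\item Its minimal number of generators up to DTC satisfies $\mu_{DTC}\le c_1(\alpha)$ for every Morse form $\alpha$ in the class $u$.
\item Its minimal number of relations up to DTC satisfies $\rho_{DTC}\le c_2(\alpha)$ for every Morse form $\alpha$ in the class $u$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives a presentation with $c_1(\alpha)-c_0(\alpha)$ generators and $c_2(\alpha)$ relations (Theorem~\ref{thm:pres}). In particular $\mu_{DTC}\le c_1(\alpha)-c_0(\alpha)$.
\end{remark}

The proof in \cite{BGGL} starts from a Morse--Smale metric. Loops are pushed onto the unstable manifolds of dimension $1$, discs are pushed down and decomposed into unstable manifolds of dimension $2$, and each relation is read, as a possibly infinite word, along the boundary of an unstable disc. All this depends on how unstable manifolds accumulate on one another.

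Here no unstable disc is followed beyond its Morse chart. As the charts have a uniform size, the critical points in a thin slab $\{a\le f<b\}$ attach their cells independently of each other, even if there are infinitely many of them and their values are dense. Van Kampen's theorem then gives a presentation above each level, in which the relation of an index $2$ point can be \emph{any} word representing its attaching circle in a lower sublevel. This freedom is what replaces the study of unstable manifolds: it allows the words to be corrected, one level after another, so that they converge. If $\alpha$ has no local minimum, the proof ends there. Otherwise a spanning forest in a finite graph disposes of the minima.

\medskip

The definitions, the proof of point (1), and the idea of representing generators by paths through the saddles continued to $-\infty$ are taken from \cite{BGGL}. The use of projective limits over sublevels goes back to Sikorav \cite{Sik}. Lemma~\ref{lem:slab} is a uniform version of the classical cell attachment theorem \cite[\S3]{Mil}, and its proof borrows the familiar device of filtering by open sets invariant under the flow (see \cite{AM,Web}). The correction of words is the usual Mittag-Leffler argument.

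Local minima can also be cancelled by modifying the form, as was shown by Arnoux and Levitt \cite{AL} and by Latour \cite{Lat}; see \cite[\S3]{MF} for an account. The sequel \cite{BG} to \cite{BGGL} works with forms that have none. Our spanning forest is a combinatorial counterpart of this cancellation, and does not rely on it.

\medskip

Section~\ref{sec:group} recalls the group, proves point (1), and reduces the other points to Theorem~\ref{thm:pres}. Section~\ref{sec:morse} proves that theorem.

\section{Novikov fundamental group}\label{sec:group}

\subsection{Projective limit over sublevels}

Our projective systems of groups $(G_h)$ are indexed by $h\in\R$, with bonding maps $G_h\to G_{h'}$ for $h\le h'$. Each $G_h$ is discrete and $\varprojlim G_h$ has the limit topology. Thus the closure of a subgroup is the limit of its images in the groups $G_h$.

Two systems are \emph{interleaved} if there are constants $K,K'\ge0$ and morphisms of systems $G_h\to P_{h+K}$ and $P_h\to G_{h+K'}$ whose two composites are bonding maps. These morphisms induce mutually inverse continuous isomorphisms between the limits.

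\begin{definition}
For a primitive $f:\tM\to\R$ of a closed form in the class $u$, set
\[
G_h(f)=\pi_1\big(\tM/\{f\le h\}\big),\qquad \pi_1(f)=\varprojlim_h G_h(f),
\]
where the collapsed sublevel serves as base point.
\end{definition}

\subsection{Invariance and deck transformations}

Each $\tau\in\Deck$ satisfies $f\circ\tau=f+u(\tau)$, where $u(\tau)$ is the corresponding period. It therefore induces isomorphisms $G_h(f)\to G_{h+u(\tau)}(f)$, and $\Deck$ acts on $\pi_1(f)$ by continuous automorphisms.

If $f'$ is a primitive of any form in the same class, then $f-f'$ comes from a function on $M$, so $|f-f'|\le K$ for some $K$. The identity of $\tM$ then interleaves $(G_h(f))$ and $(G_h(f'))$, compatibly with $\Deck$. This proves point (1) of Theorem~\ref{thm:main}. We abbreviate $\pi_1(\tM,u)$ to $G$.

\subsection{Generators and relations}

Let $A$ be a finite set and $\ell:A\to\R$ any function. Let $F_h(A)$ be the free group on the letters $(\tau,g)\in\Deck\times A$ with $u(\tau)+\ell(g)\ge h$. Erasing letters defines bonding maps, and we put
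\[
\hF(A)=\varprojlim_h F_h(A).
\]
This group has an action of $\Deck$ and maps onto every $F_h(A)$. Another choice of $\ell$ gives an interleaved system, hence the same limit.

Loops being compact, every element of $G$ is trivial in $G_h(f)$ for $h$ large. So for a finite subset $A\subset G$, the rule $(\tau,g)\mapsto\tau\cdot g$ defines morphisms $F_h(A)\to G_{h+K}(f)$ for some $K$, and hence a continuous equivariant morphism $\hF(A)\to G$.

\begin{definition}
A subset $A\subset G$ generates $G$ up to DTC if $\Deck\cdot A$ generates a dense subgroup. For such a finite set $A$, a subset $B\subset\hF(A)$ generates the relations up to DTC if the kernel of $\hF(A)\to G$ is the closure of the normal subgroup generated by $\Deck\cdot B$. If $B$ too can be chosen finite, $G$ is finitely presented up to DTC. The least possible cardinalities of $A$ and of $B$ are denoted by $\mu_{DTC}$ and $\rho_{DTC}$.
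\end{definition}

These are the notions of \cite[\S2.5]{BGGL}, phrased in terms of closures.

\begin{theorem}\label{thm:pres}
Let $\alpha$ be a Morse form in the class $u$. There exist a set $A$ with $c_1(\alpha)-c_0(\alpha)$ elements, a subset $B\subset\hF(A)$ with at most $c_2(\alpha)$ elements, and an equivariant isomorphism of topological groups
\[
G\cong\varprojlim_h F_h(A)/R_h,
\]
where $R_h$ is the normal subgroup generated by the image of $\Deck\cdot B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:pres}]
The letters generate every $F_h(A)/R_h$, so the image of $A$ generates $G$ up to DTC. The kernel of $\hF(A)\to G$ is $\varprojlim R_h$. Since $\hF(A)$ maps onto each $F_h(A)$, this is the closure of the normal subgroup generated by $\Deck\cdot B$.

To have generators forming a subset of $G$, let $A'$ be the image of $A$ with $1$ removed. The induced map $\hF(A)\to\hF(A')$ is continuous, equivariant and split surjective, and it commutes with the maps to $G$. It thus sends one kernel onto the other, and the image of $B$ generates the relations of $A'$. Points (2), (3) and (4) follow.
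\end{proof}

\section{Morse theoretic presentation}\label{sec:morse}

Fix a Morse form $\alpha$ in the class $u$ and a primitive $f$. Write
\[
N=\tM,\qquad N^a=\{f<a\},\qquad V=\Crit_0(f),
\]
where $\Crit_k(f)$ is the set of critical points of index $k$. Since $u\ne0$, no $N^a$ is empty.

Besides van Kampen's theorem, we use the standard gluing theorem \cite[Ch.~10, \S7]{May}: \emph{if $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ are open covers, a map $X\to Y$ that restricts to weak homotopy equivalences $X_1\to Y_1$, $X_2\to Y_2$ and $X_1\cap X_2\to Y_1\cap Y_2$ is a weak homotopy equivalence.} In particular, a weak equivalence $X\to Y$ remains one when a cone is attached to both spaces along a map $L\to X$.

\subsection{Crossing a slab}

Multiplying $\alpha$ by a positive constant only reindexes the projective systems. Take this constant large, apply the Morse lemma at the finitely many zeros of $\alpha$, and lift to $N$. The critical points $p$ then have pairwise disjoint charts, permuted by $\Deck$, which contain the box $\{|\xi|\le2,\ |\eta|\le1\}$ and in which
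\[
f=f(p)-|\xi|^2+|\eta|^2 .
\]
Put
\[
\Omega_p=\{|\xi|<2,\ |\eta|<1\},\qquad D_p=\{|\xi|\le2,\ \eta=0\}.
\]
The dimension of $D_p$ is the index of $p$, and $\partial D_p$ lies at level $f(p)-4$.

Choose any metric on $M$ that is Euclidean on the closed boxes. The forward trajectories of $-\nabla f$ have two elementary properties.
\begin{enumerate}[(a)]
\item A trajectory starting in $\Omega_p$ with $\xi=0$ stays in $\Omega_p$ and converges to $p$. One starting in $\Omega_p$ with $\xi\ne0$ reaches $\{|\xi|=2,\ |\eta|<1\}$, where $f<f(p)-3$.
\item A trajectory on which $f$ is bounded below converges to a critical point.
\end{enumerate}
Property (a) holds because $-\nabla f=(2\xi,-2\eta)$ in the box. For (b), compactness of $M$ bounds $|\nabla f|$ away from $0$ outside the sets $\Omega_p\cap\{|\xi|<1\}$, so the trajectory visits these sets at arbitrarily late times. By (a), a visit with $\xi\neq0$ is followed by a drop of $f$ by more than $2$. Hence late visits have $\xi=0$.

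\begin{lemma}\label{lem:slab}
Let $a\le b\le a+1$. Let $Z$ be obtained from $N^a$ by attaching a copy of $D_p$ along $\partial D_p$ for each critical point $p$ with $a\le f(p)<b$. Then the natural map $Z\to N^b$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
For an open set $W$ that is forward invariant under the flow, let $W^+$ be the open set of points whose trajectory meets $W$. Every compact subset of $W^+$ flows into $W$ in finite time, so $W\subset W^+$ is a weak equivalence.

Let $U=(N^a)^+$, and let $\Omega$ be the union of the boxes $\Omega_p$ with $a\le f(p)<b$. For these boxes, (a) gives
\[
U\cap\Omega_p=\Omega_p\setminus\{\xi=0\}.
\]
Cover $Z$ by the complement $Z_1$ of the centres of the cells and the union $Z_2$ of the open cells. The map $Z_1\to U$ is a weak equivalence, since $Z_1$ deformation retracts onto $N^a$. So are $Z_2\to\Omega$ and $Z_1\cap Z_2\to U\cap\Omega$, as one sees by shrinking $\eta$ to $0$. By the gluing theorem, $Z\to U\cup\Omega$ is a weak equivalence.

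Finally, $U\cup\Omega$ is forward invariant by (a), and $(U\cup\Omega)^+=(N^b)^+$ by (a) and (b). Thus $Z\to(N^b)^+$ is a weak equivalence, and so is $Z\to N^b$.
\end{proof}

\subsection{Generators and relations above a level}

It is convenient to cone off sublevels rather than collapse them. Let $Y_h$ be the mapping cone of $N^h\subset N$, based at its apex $\star$. If $h$ is not one of the countably many critical values, then $\{f\le h\}$ is a closed domain with smooth collared boundary, and the collapsing map $Y_h\to N/\{f\le h\}$ is a homotopy equivalence. These levels are cofinal, and collapsing commutes with the bonding maps and with $\Deck$. Therefore
\begin{equation}\label{eq:cone}
G=\varprojlim_h\pi_1(Y_h).
\end{equation}

To keep all spaces connected, we temporarily cone off the minima too. For $a\in\R\cup\{+\infty\}$, let $X_h^a$ be the mapping cone of
\[
(N^h\cup V)\cap N^a\subset N^a,
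\]
and let $\Pi_h^a=\pi_1(X_h^a,\star)$. For $a\le h$ this space is contractible. For $a\ge h$ it consists of $N^a$, a cone on $N^h$, and a segment from $\star$ to each minimum $x$ with $h\le f(x)<a$. We omit the index $a$ when $a=+\infty$.

Call \emph{line} a path in $N$ each of whose ends either is a point of $V$ or is an infinite end along which $f\to-\infty$. A line $\gamma$ in $N^a$ has a class $[\gamma]\in\Pi_h^a$: cut each infinite end at a point beyond which it stays in $N^h$, and join both ends to $\star$ through the cone. This class is natural in $a$, in $h$ and under $\Deck$. It is trivial if $\gamma\subset N^h$.

From every point there starts a \emph{descent}, that is, a path on which $f$ does not increase and which ends at a minimum or goes to $-\infty$. Indeed, follow the trajectory of the point; if it converges to a critical point $p$ of positive index, continue along a radius of $D_p$, which lowers $f$ by $4$, and start again. In particular, every $X_h^a$ is path connected.

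We choose the following lines, equivariantly under $\Deck$.
\begin{itemize}
\item For $y\in\Crit_1(f)$, the line $\gamma_y$ is the segment $D_y$, continued by a descent at each end. It lies in $\{f\le f(y)\}$.
\item For $z\in\Crit_2(f)$, the line $\gamma_z$ climbs a reversed descent to a point of $\partial D_z$, goes once around this circle, and returns the same way. It lies in $N^{f(z)-1}$.
\end{itemize}
Let $F_h^a$ be the free group on the points $y\in\Crit_1(f)$ with $h\le f(y)<a$. The morphisms
\[
\ev_h^a:F_h^a\to\Pi_h^a,\qquad y\mapsto[\gamma_y],
\]
are compatible with raising $a$, which adds letters, and with raising $h$, which erases letters.

\begin{definition}
A spelling of $z\in\Crit_2(f)$ at level $h$ is any word in $F_h^{f(z)-1}$ that evaluates to $[\gamma_z]\in\Pi_h^{f(z)-1}$.
\end{definition}

\begin{proposition}\label{prop:level}
Each $\ev_h^a$ is onto, so spellings exist. Choose arbitrarily one spelling at level $h$ of each $z\in\Crit_2(f)$ with $f(z)<a$. Then these words normally generate $\ker\ev_h^a$.
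\end{proposition}

\begin{proof}
For $a\le h$ both groups are trivial. Assume the statement for some $a\ge h$, and let $a\le b\le a+1$. By Lemma~\ref{lem:slab}, the space $X_h^b$ is, up to weak equivalence, $X_h^a$ with one cell for each critical point in $\{a\le f<b\}$, each new $0$-cell being joined to $\star$ by a segment. All the cells are attached directly to $X_h^a$.

By van Kampen's theorem, the $0$-cells with their segments and the cells of dimension at least $3$ do not affect $\pi_1$. Each $1$-cell $D_y$ adds a free generator $[\gamma_y]$. Each $2$-cell $D_z$ kills $[\gamma_z]\in\Pi_h^a$, and any spelling of $z$ represents this class because $f(z)-1<a$. This is the statement for $b$.

By induction it holds for all finite $a$. It holds for $a=+\infty$ by passing to the direct limit, since loops and homotopies have compact images.
\end{proof}

\subsection{Passing to the limit}

Let $\hF=\varprojlim_h F_h$. Once a lift of each zero of $\alpha$ is chosen, this is the group $\hF(\Crit_1(\alpha))$ of Section~\ref{sec:group}.

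\begin{corollary}\label{cor:words}
There are elements $w_z\in\hF$, for $z\in\Crit_2(f)$, which satisfy $w_{\tau z}=\tau\cdot w_z$ and whose images in $F_h$ normally generate $\ker\ev_h$ for every $h$.
\end{corollary}

\begin{proof}
Let $h<h'$. Erasing letters turns a spelling at level $h$ into a spelling at level $h'$. As Proposition~\ref{prop:level} holds for \emph{every} choice of spellings, the surjection $F_h^a\to F_{h'}^a$ maps $\ker\ev_h^a$ onto $\ker\ev_{h'}^a$.

Now fix $z$ and put $a=f(z)-1$. Every spelling $w'$ of $z$ at level $h'$ lifts to one at level $h$. Indeed, take any spelling $w$ at level $h$. Its image differs from $w'$ by an element of $\ker\ev_{h'}^a$, and we correct $w$ by a preimage of that element in $\ker\ev_h^a$.

We can thus choose spellings of $z$ at the levels $0,-1,-2,\dots$, each lifting the previous one. They define an element $w_z\in\hF$ whose image at every level is a spelling of $z$. Do this for one point $z$ in each $\Deck$-orbit and set $w_{\tau z}=\tau\cdot w_z$. Since $\tau$ takes spellings of $z$ at level $h$ to spellings of $\tau z$ at level $h+u(\tau)$, Proposition~\ref{prop:level} applies to the whole family.
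\end{proof}

If $\alpha$ has no local minimum, then $X_h=Y_h$, and Theorem~\ref{thm:pres} follows at once from \eqref{eq:cone}, Proposition~\ref{prop:level} and Corollary~\ref{cor:words}.

\subsection{Local minima}

Let $\Gamma$ be the graph with vertex set $V\cup\{-\infty\}$ whose edges are the lines $\gamma_y$, all infinite ends being attached to the vertex $-\infty$. The quotient $\Gamma/\Deck$ is a finite graph.

\begin{lemma}\label{lem:cycle}
Each component of $\Gamma/\Deck$ contains the vertex $-\infty$ or an embedded cycle on which $\alpha$ has nonzero integral.
\end{lemma}

\begin{proof}
Suppose a component contains neither. Let $C$ be the vertex set of a component of $\Gamma$ lying over it. Then $C\subset V$ and $f$ takes finitely many values on $C$. Pick $h$ below these values.

Counting with signs the passages of a loop through the segments from $\star$ to $C$ defines a morphism $\Pi_h\to\Z$. It vanishes on every $[\gamma_y]$, since $\gamma_y$ has both ends in $C$ or none. It does not vanish on a loop that follows one of these segments, goes through $N$ to $N^h$, and returns through the cone. This contradicts the surjectivity of $\ev_h$.
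\end{proof}

In each component of $\Gamma/\Deck$ not containing $-\infty$, choose such a cycle and orient it so that the integral is negative. Give every vertex other than $-\infty$ an outgoing edge. For a vertex on a chosen cycle, take the next edge of the cycle. For any other vertex, take the first edge of a shortest path to the chosen cycle or to $-\infty$. These $c_0(\alpha)$ edges are distinct. Let $T\subset\Crit_1(f)$ index their lifts to $\Gamma$.

Following outgoing edges, one reaches $-\infty$ or turns forever around a cycle of negative integral. In $N$ this gives, for each $x\in V$, a line $\delta_x$ from $x$ to $-\infty$. Let $\delta_{-\infty}$ be the empty path. Each edge $\gamma_y$ with $y\in T$, suitably oriented, runs from a vertex $x$ to a vertex $x'$ with
\begin{equation}\label{eq:tree}
\delta_x=\gamma_y\,\delta_{x'}.
\end{equation}
The lines $\delta_x$ form finitely many $\Deck$-orbits, so there is $K\ge0$ such that $f\le f(x)+K$ on $\delta_x$ for all $x\in V$.

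\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Let $P_h$ be the quotient of $\Pi_h$ by the relations $[\gamma_y]=1$, $y\in T$. Let $A$ be the set of the $c_1(\alpha)-c_0(\alpha)$ zeros of index $1$ whose lifts are not in $T$. Let $B\subset\hF(A)$ consist of the words $w_z$, for one $z$ in each orbit, with the letters of $T$ erased. By Proposition~\ref{prop:level} and Corollary~\ref{cor:words}, we have $P_h=F_h(A)/R_h$, compatibly with the bonding maps and with $\Deck$.

The inclusions $Y_h\subset X_h$ induce an equivariant morphism of systems $j:\pi_1(Y_h)\to P_h$. By \eqref{eq:cone}, it suffices to complete $j$ to an interleaving.

Extend the inclusion $Y_h\subset Y_{h+K}$ to $X_h$ by sending the segment from $x$ to $\star$ to the path $\delta_x$, cut and joined to $\star$ as before. The induced morphism $r:\Pi_h\to\pi_1(Y_{h+K})$ satisfies
\begin{equation}\label{eq:r}
r[\gamma]=[\delta_x^{-1}\gamma\,\delta_{x'}]
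\end{equation}
for every line $\gamma$ from $x$ to $x'$, where $x,x'\in V\cup\{-\infty\}$. At an end $x\in V$ with $f(x)\ge h$ this is the definition. At an end $x\in V$ with $f(x)<h$, adding $\delta_x$ changes nothing, because $\delta_x\subset N^{h+K}$.

By \eqref{eq:tree} and \eqref{eq:r}, $r$ kills $[\gamma_y]$ for $y\in T$, so it descends to $P_h$. As the classes $[\gamma_y]$ generate $P_h$, formula \eqref{eq:r} also shows that $r$ commutes with the bonding maps. The composite $r\circ j$ is a bonding map by construction. So is $j\circ r$, again by \eqref{eq:r}: in $\Pi_{h+K}$ each $[\delta_x]$ is a finite product of classes $[\gamma_y]^{\pm1}$ with $y\in T$, and is therefore trivial in $P_{h+K}$.
\end{proof}

\begin{remark}
Some letters do have to be discarded when there are minima. The circle carries a non exact Morse form with $c_0=c_1=1$ and $c_2=0$. For this form $G$ is trivial, while $\hF$ is not.
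\end{remark}

\begin{remark}
The generators we obtain are represented by the lines $\delta_x^{-1}\gamma_y\,\delta_{x'}$ with $y\notin T$. Each end of such a line is eventually either monotone for $f$ or periodic up to a deck transformation. These generators are therefore clean in the sense of \cite[Definition 2.2]{BGGL}, so the refinement of the theorem to clean generators noted there is recovered as well.
\end{remark}

\end{document}
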